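# Six horns suffice: Joyal fibrations beyond the cylinder conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell proved Joyal's conjecture that an inner fibration of cylinders $X\to Y$ is a Joyal fibration whenever $Y\to A\star B$ is an inner fibration. We show that it suffices for $Y\to A\star B$ to lift the six inner horns of dimension at most 4, and that the number 4 is optimal. This follows from a criterion for Joyal fibrations that is not restricted to cylinders. We also determine exactly when all fibrations of $(A,B)$-cylinders can be described by finite lifting conditions. As a consequence, the Joyal model structure has no generating set of trivial cofibrations with finite domains.

## 1. Introduction

A *Joyal fibration* is a fibration in Joyal's model structure for quasi-categories. For simplicial sets $A$ and $B$, let $\mathbf{Cyl}(A,B)$ be the category of simplicial sets over $\Delta^1$ with fibres $A$ and $B$ over $0$ and $1$. Morphisms are the identity on these fibres, and the terminal object is $A\star B$. This category has a model structure whose cofibrations, fibrations and weak equivalences are those of the Joyal model structure on underlying simplicial sets [Jo2, §14.6], [C2, §2].

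### Previous results

Joyal [Jo1] proved that a map into a quasi-category is a Joyal fibration if and only if it is an inner fibration and an isofibration on homotopy categories. For cylinders, the strongest result I know of is the following. It was conjectured by Joyal, and the case where $A$ and $B$ are quasi-categories is in Stevenson [S1].

**Theorem (Campbell [C2]).** *A cylinder $Y\in\mathbf{Cyl}(A,B)$ is fibrant if and only if $Y\to A\star B$ is an inner fibration. A morphism between fibrant cylinders is a fibration if and only if it is an inner fibration.*

Some hypothesis on the codomain is needed. Campbell [C1] found an inner fibration in $\mathbf{Cyl}(\Delta^0,\Delta^0)$ that is not a Joyal fibration, which refutes the general description proposed in [S2]. The problem of finding explicit generating trivial cofibrations is recorded in [DS2, Remark 2.14] and [S2].

### New results

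**Theorem A.** *Let $Y\in\mathbf{Cyl}(A,B)$. Suppose that $Y\to A\star B$ has the right lifting property for the six horns*
$$\Lambda^2_1,\quad \Lambda^3_1,\ \Lambda^3_2,\quad \Lambda^4_1,\ \Lambda^4_2,\ \Lambda^4_3 .$$
*Then a morphism $X\to Y$ in $\mathbf{Cyl}(A,B)$ is a fibration if and only if it is an inner fibration. This becomes false, already for $A=\Delta^0$ and $B=\Delta^1$, if the horns of dimension 4 are omitted.*

Theorem A contains both parts of Campbell's theorem, which we do not use. It also covers non-fibrant codomains, for example any subcylinder of a fibrant cylinder that contains its 4-skeleton.

The general criterion needs some notation. Write $\sigma_{ij}$, for $i\le j$, for the edges of a simplex $\sigma$. Call a subcomplex $D\subseteq Y$ **convex** if, for every simplex $\sigma$ of $Y$ of dimension $m\geq1$, the following are equivalent:

- $\sigma$ lies in $D$;
- its long edge $\sigma_{0m}$ lies in $D$;
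- all its spine edges $\sigma_{i-1,i}$ lie in $D$.

Examples are $\emptyset$ and any union of fibres of a map from $Y$ to a poset, such as $A\sqcup B$ in a cylinder. For $X\to Y$, write $X_D=X\times_YD$. For $n\le\infty$ and $D$ convex, call $(Y,D)$ **$n$-filled** if every inner horn $\Lambda^m_k\to Y$ with $m\le n$ that is not contained in $D$ has a filler.

Let $\Theta$ be the simplicial set with vertices $0,1$, edges $f:0\to1$ and $g,h:1\to0$, and two 2-simplices exhibiting $gf=\mathrm{id}_0$ and $fh=\mathrm{id}_1$. It is weakly contractible and its homotopy category is a groupoid. Hence its fibrant replacement is a contractible Kan complex, and $\{0\}\to\Theta$ is a Joyal trivial cofibration.

**Theorem B.** *Let $(Y,D)$ be 4-filled. A map $p:X\to Y$ is a Joyal fibration if and only if*

1. *$p$ is an inner fibration,*
2. *$X_D\to D$ is a Joyal fibration, and*
3. *$p$ has the right lifting property for $\{0\}\to\Theta$.*

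*If $D$ contains every vertex of $Y$, condition 3 follows from condition 2.*

The case $D=\emptyset$ strengthens Joyal's theorem.

**Corollary C.** *Suppose that $Y$ has fillers for the six horns.*

1. *A map $p:X\to Y$ is a Joyal fibration if and only if it is an inner fibration and $\mathrm{ho}(p)$ is an isofibration.*
2. *A monomorphism $K\to Y$ is inner anodyne if and only if it is a categorical equivalence and bijective on vertices.*

*Both statements fail if only the horns of dimension at most 3 are assumed to have fillers.*

Finally, we remove all hypotheses on the codomain.

**Theorem D.** *For nonempty $A$ and $B$, the following are equivalent.*

1. *$\mathrm{ho}A$ and $\mathrm{ho}B$ are groupoids.*
2. *The fibrations in $\mathbf{Cyl}(A,B)$ are exactly the inner fibrations $p$ for which every edge of $A$ is $p$-cocartesian and every edge of $B$ is $p$-cartesian.*
3. *For every $Y\in\mathbf{Cyl}(A,B)$, the union of any increasing sequence of fibrations $X_n\to Y$ in $\mathbf{Cyl}(A,B)$ is a fibration.*

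**Corollary E.** *There is a map $X\to\Delta^2\cup_{\Lambda^2_1}\Delta^2$ that is not a Joyal fibration but has the right lifting property for every Joyal trivial cofibration with finite domain. Hence the Joyal model structure on simplicial sets has no generating set of trivial cofibrations with finite domains.*

Any solution of the generating set problem must therefore involve infinite complexes. We do not construct such a set.

### Sources of ideas

The description of cylinders by bisimplicial sets is due to Joyal, and is central to [C2]. Our coefficient systems are a version of the natural systems of Baues and Wirsching [BW]. Obstruction theories for simplicial categories and ∞-categories appear in [DKS] and [HNP]; we develop directly the version needed over a non-fibrant base. The counterexamples draw on Bousfield's homology localisation [Bo]. The implication 1⇒2 of Theorem D rests on a theorem of Jardine [Ja].

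## 2. Conventions and standard facts

"Trivial cofibration" refers to the Joyal model structure. From now on, "weak equivalence" means weak homotopy equivalence. An *inner cell complex* is a countable composite of pushouts of coproducts of inner horn inclusions.

For any simplicial set $K$, put $\mathrm{Hom}_K(x,y)=K_{x/}\times_K\{y\}$. Its $n$-simplices are the $(n+1)$-simplices of $K$ with initial vertex $x$ and with $0$th face constant at $y$.

We use the basic theory of quasi-categories [Jo1], [HTT], and in particular the following facts and their duals.

**(F1)** A trivial cofibration that is bijective on vertices and has a quasi-category as codomain is inner anodyne [S1, Lemma 2.19].

**(F2)** The pushout-join of a right anodyne map with a monomorphism is inner anodyne. An inner fibration $f:K\to L$ induces left fibrations $\mathrm{Hom}_K(x,y)\to\mathrm{Hom}_L(fx,fy)$ [HTT, 2.1.2.1, 2.1.2.3].

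**(F3)** A left fibration over $S$ is a Kan fibration if $\mathrm{ho}S$ is a groupoid [HTT, 2.1.3.1]. A covariant equivalence between left fibrations is a homotopy equivalence on each fibre [HTT, §2.2.3].

**(F4)** Pullback along a left fibration preserves categorical equivalences and right anodyne maps [HTT, 3.3.1.3, 4.1.2.10, 4.1.2.15]. If $i,j$ are monomorphisms, $j$ is a categorical equivalence and $ji$ is left anodyne, then $i$ is left anodyne [HTT, §4.1.1].

**(F5)** Let $\mathfrak C$ be left adjoint to the coherent nerve. For a quasi-category $Q$, the map from $Q$ to the coherent nerve of the topological category $|\mathfrak CQ|$ is a categorical equivalence. There is a natural zigzag of weak equivalences between $\mathfrak CQ(x,y)$ and $\mathrm{Hom}_Q(x,y)$ [HTT, §§2.2.4–2.2.5], [DS2].

**Lemma 2.1.** *For any vertex $x$ of a simplicial set $L$, the map $\{\mathrm{id}_x\}\to L_{x/}$ is left anodyne. If $L\to Q$ is inner anodyne and $Q$ is a quasi-category, then $\{\mathrm{id}_x\}\to Q_{x/}\times_QL$ is left anodyne.*

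*Proof.* The composite $\Delta^0\star\Delta^0\star L_{x/}\to\Delta^0\star L_{x/}\to L$ transposes to a retraction $\Delta^0\star L_{x/}\to L_{x/}$. This exhibits the first map as a retract of $\Delta^0\star\{\mathrm{id}_x\}\to\Delta^0\star L_{x/}$, which is built from horns $\Lambda^n_0$. For the second claim, apply the first to $Q$ and use (F4), noting that $Q_{x/}\times_QL\to Q_{x/}$ is a categorical equivalence. ∎

## 3. Convex subcomplexes

Preimages of convex subcomplexes are convex.

Given a convex $D\subseteq Y$, assign to an edge path the value $1$ if it lies in $D$, and $0$ otherwise. By convexity this defines a function $\chi$ on the morphisms of $\mathrm{ho}Y$ with $\chi(gf)=\chi(g)\chi(f)$. Identities may have value $0$. Conversely, such a function $\chi$ determines a convex subcomplex, consisting of the simplices with $\chi(\sigma_{ij})=1$ for all $i\le j$. These constructions are mutually inverse.

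If $y\in D$, every isomorphism with source or target $y$ has $\chi=1$. Therefore **a map $\Theta\to Y$ either lands in $D$ or misses $D$**.

The function $\chi$ is constant on the components of $\mathrm{Hom}_Y(x,y)$. The components with $\chi=1$ form $\mathrm{Hom}_D(x,y)$. We write $\mathrm{Hom}^\circ_Y(x,y)$ for the union of the other components.

**Lemma 3.1.** *Let $D\subseteq Y$ be convex.*

*(a) If $\sigma:\Delta^n\to Y$ does not lie in $D$ and $0<k<n$, then $\sigma^{-1}(D)\subseteq\Lambda^n_k$.*

*(b) If $Y\to Y'$ is inner anodyne, there is a unique convex $D'\subseteq Y'$ with $D'\cap Y=D$. The map $D\to D'$ is inner anodyne.*

*(c) If $K\to L$ is a categorical equivalence over $Y$, so is $K_D\to L_D$.*

*Proof.* (a) The long edge of $\sigma$ is not in $D$, and every face of $\Delta^n$ omitting $0$ or $n$ lies in $\Lambda^n_k$.

(b) Existence and uniqueness hold because $\mathrm{ho}Y\cong\mathrm{ho}Y'$. The functor $(-)_{D'}$ preserves colimits. By (a), it sends an inner horn inclusion over $Y'$ to itself or to an identity. So it preserves inner anodyne maps.

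(c) Choose inner anodyne maps from $K$ and $L$ to quasi-categories, and extend the given map. By (b), we may assume that $K$ and $L=Y$ are quasi-categories. Then so are $K_D$ and $D$, since an inner horn contains the spine. The map $K_D\to D$ is fully faithful by the description of mapping spaces above. It is essentially surjective by the observation on isomorphisms. ∎

**Lemma 3.2.** *Let $D\subseteq Y$ be convex.*

*(a) Every map $K\to Y$ factors as an inner cell complex $K\to K_1$ with $(K_1)_D=K_D$, followed by a map that solves all inner horn lifting problems whose simplex is not in $D$. If $(Y,D)$ is $n$-filled, so is $(K_1,K_D)$. If $K_D\to D$ is an isomorphism, then $K_1\to Y$ is an inner fibration.*

*(b) If $(Y,D)$ is 4-filled, there is an inner cell complex $Y\to\overline Y$, which is an isomorphism on 3-skeleta, such that $(\overline Y,D)$ is $\infty$-filled.*

*Proof.* For (a), run the small object argument on the indicated lifting problems. By Lemma 3.1(a), nothing is added over $D$. The last two assertions are immediate.

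For (b), repeatedly attach fillers to all inner horns of dimension at least 5 that are not contained in $D$. By Lemma 3.1(a,b), $D$ remains convex. All new nondegenerate simplices have dimension at least 4. A horn $\Lambda^m_k$ with $m\le4$ lands in the 3-skeleton, and so is covered by the hypothesis on $Y$. ∎

**Lemma 3.3.** *For $Y\in\mathbf{Cyl}(A,B)$, the pair $(Y,A\sqcup B)$ is $n$-filled if and only if $Y\to A\star B$ lifts all inner horns of dimension at most $n$.*

*Proof.* Lifting problems over $A\sqcup B$ are always solvable. For an inner horn in $Y$ not contained in $A\sqcup B$, the map to $\Delta^1$ splits the ambient simplex as $\Delta^i\star\Delta^j$. Both factors lie in the horn. So the image of the horn in $A\star B$ has a unique filler, and filling the horn in $Y$ is the same as lifting that filler. ∎

## 4. Mapping spaces

For $K\to\Delta^1$, let $\mathrm{cr}(K)$ be the bisimplicial set of crossing simplices:
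$$\mathrm{cr}(K)_{m,n}=\{\text{maps }\Delta^m\star\Delta^n\to K\text{ over }\Delta^0\star\Delta^0=\Delta^1\}.$$
Write $(S\boxtimes T)_{m,n}=S_m\times T_n$. The functor $\mathrm{cr}$ identifies $\mathbf{Cyl}(A,B)$ with the category of bisimplicial sets over $A\boxtimes B$ [Jo1, Chapter 7], [C2, §3]. The inner horns of $\Delta^m\star\Delta^n$ are
$$
\begin{aligned}
&(\Lambda^m_k\star\Delta^n)\cup(\Delta^m\star\partial\Delta^n), &&0<k\le m,\\
&(\partial\Delta^m\star\Delta^n)\cup(\Delta^m\star\Lambda^n_k), &&0\le k<n.
\end{aligned}\tag{1}
$$

Let $\Phi K$ be the diagonal of $\mathrm{cr}(K)$. Given maps $K\to A\star B$, $U\to A$ and $V\to B$, put
$$\Phi(U,K,V)=U\times_A\Phi K\times_BV .$$
This is the diagonal of the bisimplicial set
$$W_K(U,V)_{m,n}=U_m\times_{A_m}\mathrm{cr}(K)_{m,n}\times_{B_n}V_n .$$
Recall that a levelwise weak equivalence of bisimplicial sets, in either direction, induces a weak equivalence of diagonals.

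**Lemma 4.1.** *(a) If $U\to A$ is a left fibration and $V\to B$ is a right fibration, then $\Phi(U,-,V)$ sends inner anodyne maps over $A\star B$ to weak equivalences.*

*(b) Let $K\in\mathbf{Cyl}(A,B)$, with $K\to A\star B$ an inner fibration. Let $U\to A$ and $V\to B$ be any maps. Let $\{u\}\to U$ be left anodyne and $\{v\}\to V$ right anodyne, with $u,v$ lying over $a,b$. Then there is a natural weak equivalence $\mathrm{Hom}_K(a,b)\to\Phi(U,K,V)$.*

*Proof.* (a) The functor preserves colimits, so it suffices to show that it sends inner horn inclusions to anodyne maps. Simplices over $A\sqcup B$ are sent to $\emptyset$. Moreover,
$$\Phi(U,S\star T,V)=(U\times_AS)\times(T\times_BV).$$
So a horn inclusion of the first kind in (1) is sent to the pushout-product of $U\times_A\Lambda^m_k\to U\times_A\Delta^m$ with a monomorphism. This is anodyne by (F4). The second kind is dual.

(b) Write $W=W_K$. By (F2), the map $\mathrm{cr}(K)_{\bullet,n}\to A\times B_n$ is a right fibration, where $B_n$ is regarded as discrete. Hence $W(U,V)_{\bullet,n}\to U$ is a right fibration. By (F4), $W(u,V)_{\bullet,n}\to W(U,V)_{\bullet,n}$ is a weak equivalence. Dually, so is $W(u,v)_{m,\bullet}\to W(u,V)_{m,\bullet}$.

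Now $W(u,v)_{0,\bullet}=\mathrm{Hom}_K(a,b)$. Since $\{m\}\to\Delta^m$ is right anodyne, (F2) shows that the last-vertex map $W(u,v)_{m,\bullet}\to W(u,v)_{0,\bullet}$ is a trivial fibration. Its section by degeneracies is thus a weak equivalence. Taking diagonals gives weak equivalences
$$\mathrm{Hom}_K(a,b)\to\Phi(u,K,v)\to\Phi(u,K,V)\to\Phi(U,K,V).\qquad∎$$

**Lemma 4.2.** *Let $K\in\mathbf{Cyl}(A,B)$, with $K\to A\star B$ an inner fibration. Let $K\to K'$ be an inner anodyne map over $\Delta^1$ to a quasi-category. Then $\mathrm{Hom}_K(a,b)\to\mathrm{Hom}_{K'}(a,b)$ is a weak equivalence for all vertices $a\in A$ and $b\in B$.*

*Proof.* The fibres $A',B'$ of $K'$ are quasi-categories, and $A\to A'$ and $B\to B'$ are inner anodyne by Lemma 3.1(b). By Lemma 3.3, $K'\to A'\star B'$ is an inner fibration.

Let $U'=A'_{a/}$ and $V'=B'_{/b}$, and let $U,V$ be their pullbacks to $A,B$. By Lemmas 2.1 and 4.1(b), the map in question is weakly equivalent to
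$$\Phi(U,K,V)=\Phi(U',K,V')\longrightarrow\Phi(U',K',V').$$
This is a weak equivalence by Lemma 4.1(a). ∎

**Proposition 4.3.** *Let $(L,D)$ be $\infty$-filled.*

*(a) Let $L\to Q$ be an inner anodyne map to a quasi-category, and extend $D$ to $Q$ as in Lemma 3.1(b). Then $\mathrm{Hom}^\circ_L(x,y)\to\mathrm{Hom}^\circ_Q(x,y)$ is a homotopy equivalence of Kan complexes.*

*(b) If $f:K\to L$ is a categorical equivalence and $(K,K_D)$ is $\infty$-filled, then $\mathrm{Hom}^\circ_K(x,y)\to\mathrm{Hom}^\circ_L(fx,fy)$ is a homotopy equivalence.*

*Proof.* (a) A left horn in $\mathrm{Hom}^\circ_L(x,y)$ determines an inner horn in $L$ not contained in $D$, so it has a filler. By (F3), $\mathrm{Hom}^\circ_L(x,y)$ is a Kan complex.

Suppose first that $x\notin D$. No horn with initial vertex $x$ lies in $D$, so $L_{x/}\to L$ is a left fibration. By Lemma 2.1, $L_{x/}\to Q_{x/}\times_QL$ is a covariant equivalence of left fibrations over $L$. Taking fibres at $y$ proves the claim.

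Now suppose that $x\in D$. Define a functor $\mathrm{ho}L\to\mathbf{Set}$ as follows. A vertex in $D$ goes to $\{0,1\}$, and any other vertex goes to $\{1\}$. A morphism acts as the identity if $\chi=1$, and as the constant map at $1$ if $\chi=0$. Let $\widehat L\to L$ be the associated discrete left fibration. The labels $0,1$ define a map $\widehat L\to\Delta^1$, making $\widehat L$ an object of $\mathbf{Cyl}(D,L)$, and
$$\mathrm{Hom}_{\widehat L}\big((x,0),(y,1)\big)=\mathrm{Hom}^\circ_L(x,y).$$

An inner horn of $\widehat L$ not contained in either end has a spine edge whose image is not in $D$. So the image of the horn has a filler in $L$, and this filler lifts. By Lemma 3.3, $\widehat L\to D\star L$ is an inner fibration.

The same construction for $Q$ gives a quasi-category $\widehat Q$ with $\widehat L=\widehat Q\times_QL$. By (F4) and (F1), $\widehat L\to\widehat Q$ is inner anodyne. Now apply Lemma 4.2.

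(b) Extend $f$ to an equivalence between inner anodyne fibrant replacements of $K$ and $L$. It preserves $\chi$, so the claim follows from (a). ∎

## 5. A Whitehead theorem

### 5.1 Lifting boundaries

Let $f:K\to L$ be an inner fibration that is bijective on vertices; we identify the vertices of $K$ and $L$. For an edge $e:x\to y$ of $L$, let $F_e$ be the fibre of $\mathrm{Hom}_K(x,y)\to\mathrm{Hom}_L(x,y)$ over $e$. It is a Kan complex.

For $\sigma:\Delta^m\to L$, the pullback $K_\sigma=\Delta^m\times_LK$ is a quasi-category with vertices $0,\dots,m$. For $i\le j$ we have $\mathrm{Hom}_{K_\sigma}(i,j)=F_{\sigma_{ij}}$. By (F5),
$$\mathrm{Map}_\sigma(i,j):=|\mathfrak C(K_\sigma)(i,j)|\simeq |F_{\sigma_{ij}}|. \tag{2}$$

Let $I=[0,1]$ and $n\geq1$. A lifting problem for $\partial\Delta^n\subset\Delta^n$ against $f$ consists of a simplex $\sigma\in L_n$ and a partial section $u:\partial\Delta^n\to K_\sigma$. Applying $\mathfrak C$ gives a map
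$$\omega(\sigma,u):\ \partial I^{n-1}=|\mathfrak C(\partial\Delta^n)(0,n)|\longrightarrow\mathrm{Map}_\sigma(0,n).$$

**Lemma 5.1.** *The lifting problem has a solution if and only if $\omega(\sigma,u)$ extends over $I^{n-1}$. In particular, if every $F_e$ is contractible, then $f$ is a trivial fibration.*

*Proof.* Any extension $\Delta^n\to K_\sigma$ of $u$ is a section, since it is the identity on vertices. Whether a map into a fibrant object extends along a cofibration is unchanged by composing with an equivalence of fibrant objects [HTT, A.2.3.1]. By (F5), we may therefore replace $K_\sigma$ with the coherent nerve of $|\mathfrak CK_\sigma|$. The functor $|\mathfrak C\partial\Delta^n|\to|\mathfrak C\Delta^n|$ is an isomorphism on all mapping spaces except the one from $0$ to $n$, where it is $\partial I^{n-1}\subset I^{n-1}$. The claim follows by adjunction. ∎

Given a convex $D\subseteq L$, call $f:K\to L$ a **$D$-equivalence** if it is a categorical equivalence, is bijective on vertices, and is an isomorphism over $D$.

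**Lemma 5.2.** *If $(L,D)$ is $\infty$-filled, an inner fibration $f:K\to L$ that is a $D$-equivalence is a trivial fibration.*

*Proof.* The pair $(K,K_D)$ is $\infty$-filled. By (F2), (F3) and Proposition 4.3, each map $\mathrm{Hom}^\circ_K(x,y)\to\mathrm{Hom}^\circ_L(x,y)$ is a trivial Kan fibration. So $F_e$ is contractible for $e\notin D$. For $e\in D$ it is a point. Apply Lemma 5.1. ∎

The rest of this section replaces $\infty$ by 4 in Lemma 5.2.

### 5.2 Cohomology

A **coefficient system** on $L$ is a functor $M$ from the category of simplices of $L$ to abelian groups, such that
$$\alpha_*:M(\sigma\alpha)\to M(\sigma)$$
is invertible whenever $\alpha:[k]\to[m]$ preserves both endpoints.

For $K\to L$, pull $M$ back to $K$ and put $C^m(K;M)=\prod_{\sigma\in K_m}M(\sigma)$. This is a cosimplicial abelian group, with $(\alpha c)(\sigma)=\alpha_*c(\sigma\alpha)$. Its differential is
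$$(\delta c)(\sigma)=\sum_i(-1)^i(\delta^i)_*\,c(d_i\sigma),$$
and we write $H^*(K;M)$ for its cohomology.

**Lemma 5.3.** *(a) If $L\subseteq\overline L$ have the same 3-skeleton, every coefficient system on $L$ extends, up to isomorphism, to $\overline L$.*

*(b) Inner cell complexes and trivial fibrations over $L$ induce isomorphisms on $H^*(-;M)$.*

*(c) If $(L,D)$ is 4-filled, every $D$-equivalence $K\to L$ induces an isomorphism on $H^*(-;M)$, for every coefficient system $M$ on $L$.*

*Proof.* (a) Identify $M(\sigma)$ with $M(\sigma_{0m})$ using the long edge. Endpoint-preserving maps then act as identities. For $i'\le i\le j\le j'$, the 2-simplices $\sigma_{i'ij}$ and $\sigma_{ijj'}$ give maps
$$l:M(\sigma_{ij})\to M(\sigma_{i'j}),\qquad r:M(\sigma_{ij})\to M(\sigma_{ij'}).$$
By functoriality, $l$ is the identity when $i'=i$, and $r$ is the identity when $j'=j$. Also $ll=l$, $rr=r$ and $lr=rl$, with the evident sources and targets. For any $\alpha:[k]\to[m]$, we have
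$$\alpha_*=rl:\ M(\sigma_{\alpha(0)\alpha(k)})\to M(\sigma_{0\,\alpha(k)})\to M(\sigma_{0m}).$$
Each of the five relations involves a single simplex of dimension at most 3. So the maps $l,r$ are defined, and satisfy these relations, for every simplex $\sigma$ of $\overline L$. The displayed formula defines the extension, and the relations make it a functor.

(b) Codegeneracies preserve endpoints, so the normalised cochains are those vanishing on degenerate simplices. For a pushout of a coproduct of inner horn inclusions, restriction of normalised cochains is surjective. Its kernel is the product, over the attached simplices $\sigma$, of the two-term complexes
$$\pm(\delta^k)_*:M(d_k\sigma)\to M(\sigma).$$
These are acyclic because $k$ is inner. A countable composite gives a tower of surjective quasi-isomorphisms, and the map from its limit to its first term is again a quasi-isomorphism.

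A trivial fibration $t:K\to K'$ has a section $s$ and a homotopy $K\times\Delta^1\to K$ over $K'$ from $st$ to the identity. The homotopy consists of compatible maps $h_\gamma:K_m\to K_m$ over $L_m$, indexed by $\gamma\in(\Delta^1)_m$. Precomposition with the $h_\gamma$ is a cosimplicial homotopy on $C^*(K;M)$. Hence $t^*$ is a cochain homotopy equivalence.

(c) Take $L\to\overline L$ as in Lemma 3.2(b), and extend $M$ by (a). Factor $K\to\overline L$ as $K\to K_1\to\overline L$ by Lemma 3.2(a). The second map is an inner fibration and a $D$-equivalence, hence a trivial fibration by Lemma 5.2. By (b), both $K\to\overline L$ and $L\to\overline L$ induce isomorphisms on cohomology. ∎

### 5.3 The obstruction argument

**Theorem 5.4.** *If $(L,D)$ is 4-filled, an inner fibration $f:K\to L$ that is a $D$-equivalence is a trivial fibration.*

*Proof.* **Step 1: every $F_e$ is nonempty and connected, with abelian fundamental group.** This is clear for $e\in D$.

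The pair $(K,K_D)$ is 4-filled. Form $\overline K$ and $\overline L$ as in Lemma 3.2(b). Filling horns stage by stage extends $f$ to a map $\overline f:\overline K\to\overline L$. At each stage the preimage of $D$ remains $K_D$, by Lemma 3.1(a), so the required fillers exist. The map $\overline f$ is a categorical equivalence, so Proposition 4.3(b) applies to it.

Passing from $K,L$ to $\overline K,\overline L$ does not change the 2-skeleta of the source and target of
$$\mathrm{Hom}^\circ_K(x,y)\longrightarrow\mathrm{Hom}^\circ_L(x,y).$$
Therefore this map is bijective on $\pi_0$ and on all fundamental groups, and the homotopy category of its target is a groupoid. By (F2) and (F3), it is a Kan fibration. The long exact sequence shows that each fibre is nonempty and connected, with fundamental group a quotient of $\pi_2$ of the base. This proves Step 1.

By Lemma 5.1, $f$ lifts $\partial\Delta^m\subset\Delta^m$ for $m\le2$. Fix $n\geq3$ and assume inductively that it does so for all $m<n$.

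A map $\partial\Delta^{m}\to F_e$ determines a lifting problem for $\partial\Delta^{m+1}\subset\Delta^{m+1}$, whose solutions are its fillers. So every $F_e$ is $(n-3)$-connected. By the Hurewicz theorem, together with Step 1 when $n=3$, a map $S^{n-2}\to|F_e|$ is null-homotopic if its integral homology class is zero. By Lemma 5.1, it remains to show that the homology class of $\omega(\sigma,u)$ vanishes for every lifting problem of dimension $n$.

**Step 2: the coefficient system.** For $\sigma\in L_m$ put
$$M(\sigma)=H_{n-2}\big(\mathrm{Map}_\sigma(0,m);\mathbb Z\big).$$
A map $\alpha:[k]\to[m]$ induces $\mathrm{Map}_{\sigma\alpha}(0,k)\to\mathrm{Map}_\sigma(\alpha(0),\alpha(k))$, which is a weak equivalence by the naturality of (2). Define $\alpha_*$ by following this map with composition with any points of $\mathrm{Map}_\sigma(0,\alpha(0))$ and $\mathrm{Map}_\sigma(\alpha(k),m)$.

These two spaces are nonempty and connected by Step 1. So $\alpha_*$ is independent of the choices, and is therefore functorial in $\alpha$. If $\alpha$ preserves endpoints, we may choose identities, so $\alpha_*$ is invertible. Thus $M$ is a coefficient system.

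**Step 3: the complex of lifting problems.** Let $\widetilde L$ be the simplicial set whose $m$-simplices are the pairs $(\sigma,u)$, where $\sigma\in L_m$ and $u:\mathrm{sk}_{n-1}\Delta^m\to K_\sigma$ is a partial section. Then $f$ factors as
$$K\xrightarrow{\ g\ }\widetilde L\xrightarrow{\ t\ }L .$$
Lifting $\partial\Delta^m\subset\Delta^m$ against $t$ means lifting its $(n-1)$-skeleton against $f$. This is possible for $m<n$ by induction. For $m\ge n$ the inclusion of $(n-1)$-skeleta is an identity. So $t$ is a trivial fibration, and it is an isomorphism over $D$.

It follows that $(\widetilde L,\widetilde L_D)$ is 4-filled and that $g$ is an $\widetilde L_D$-equivalence. By Lemma 5.3(c),
$$g^*:C^*(\widetilde L;M)\to C^*(K;M)$$
is a quasi-isomorphism. By construction, it is an isomorphism in degrees at most $n-1$.

The $n$-simplices of $\widetilde L$ are exactly the lifting problems under consideration. Define $o\in C^n(\widetilde L;M)$ by
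$$o(\sigma,u)=\omega(\sigma,u)_*[\partial I^{n-1}],$$
with cubes oriented by the order of their coordinates. Then $g^*o=0$, since the simplices coming from $K$ are solvable problems.

**Step 4: $o$ is a cocycle.** Let $(\sigma,u)\in\widetilde L_{n+1}$. We have $|\mathfrak C\Delta^{n+1}(0,n+1)|=I^n$, with coordinates $t_1,\dots,t_n$. The facet $t_i=0$ comes from the $i$th face of $\Delta^{n+1}$. The facet $t_i=1$ consists of composites of morphisms coming from the faces $\Delta^{\{0,\dots,i\}}$ and $\Delta^{\{i,\dots,n+1\}}$. The space
$$Z=|\mathfrak C(\mathrm{sk}_{n-1}\Delta^{n+1})(0,n+1)|$$
is the cubical subcomplex of $I^n$ formed by composites of morphisms coming from faces of dimension at most $n-1$; see [DS1].

Thus $Z$ contains the facets $t_i=1$ for $1<i<n$. It also contains the boundaries of the remaining facets, which are
$$\square_0=\{t_1=1\},\qquad \square_i=\{t_i=0\}\ \ (1\le i\le n),\qquad \square_{n+1}=\{t_n=1\}.$$
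In cellular chains,
$$\partial I^n=\sum_{i=1}^n(-1)^i\big(\{t_i=0\}-\{t_i=1\}\big)=\sum_{i=0}^{n+1}(-1)^i\,\square_i+(\text{a chain in }Z).$$
Since $\partial\partial=0$, we obtain $\sum_i(-1)^i[\partial\square_i]=0$ in $H_{n-2}(Z)$.

The map $Z\to\mathrm{Map}_\sigma(0,n+1)$ induced by $u$ sends $[\partial\square_i]$ to $(\delta^i)_*\,o(d_i(\sigma,u))$. For inner $i$ this is immediate. For $i=0$ and $i=n+1$, compute $(\delta^i)_*$ using the edges $u_{01}$ and $u_{n,n+1}$ respectively. Hence $\delta o=0$.

**Step 5: $o=0$.** Since $g^*$ is injective on $H^n$, we have $o=\delta c$ for some cochain $c$ of degree $n-1$. Then $g^*c$ is a cocycle. The map $g^*$ is surjective on $H^{n-1}$ and on cochains of degree $n-2$, so
$$g^*c=g^*(z+\delta b)$$
for some cocycle $z$ and cochain $b$ on $\widetilde L$. As $g^*$ is injective in degree $n-1$, we get $c=z+\delta b$. Thus $o=\delta c=0$, which completes the induction. ∎

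## 6. The fibration criteria

**Proposition 6.1.** *Let $(L,D)$ be 4-filled. Let $f:K\to L$ be an inner fibration and a categorical equivalence that is an isomorphism over $D$ and lifts $\{0\}\to\Theta$. Then $f$ is a trivial fibration.*

*Proof.* We first show that $f$ is surjective on vertices. Let $y\notin D$, and choose $x\in K$ with $fx\cong y$ in $\mathrm{ho}L$. Then $fx\notin D$.

The full subcomplex $L^\circ\subseteq\overline L$ on the vertices outside $D$ is a quasi-category. By Proposition 4.3(a), it maps fully faithfully to a fibrant replacement of $\overline L$. So $fx\cong y$ in $\mathrm{ho}L^\circ$, and there is a map $\Theta\to L^\circ$ sending $0,1$ to $fx,y$. Since $\Theta$ is 2-dimensional, this map lands in $L$. Lifting it gives a vertex over $y$.

Let $L^+$ be the simplicial set of simplices of $L$ equipped with lifts of their vertices to $K$. Then $L^+\to L$ is a trivial fibration and an isomorphism over $D$. The map $K\to L^+$ is an $L^+_D$-equivalence. It is an inner fibration, because an inner horn contains all the vertices of its simplex. By Theorem 5.4 it is a trivial fibration, and hence so is $f$. ∎

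**Proof of Theorem B.** The conditions are clearly necessary. The final assertion holds because a map $\Theta\to Y$ that meets $D$ lands in $D$.

Assume conditions 1–3, and consider a lifting problem of a trivial cofibration $K\subseteq L$ against $p$. By Lemma 3.1(c), $K_D\to L_D$ is a trivial cofibration. By condition 2, the partial lift extends over $K\cup L_D$. The inclusion $K\cup L_D\subseteq L$ is a trivial cofibration by two-out-of-three. So we may assume that $K_D=L_D$.

Factor $L\to Y$ as $L\to L_1\to Y$ by Lemma 3.2(a). Then $(L_1,L_D)$ is 4-filled. Next factor $K\to L_1$ as
$$K\to K_1\xrightarrow{\ f\ }L_1$$
by the small object argument. Use those lifting problems for inner horn inclusions and for $\{0\}\to\Theta$ in which $\Delta^n$ or $\Theta$ does not land in $L_D$.

Nothing is added over $L_D$, so $f$ is an isomorphism there. Consequently $f$ lifts all inner horn inclusions and $\{0\}\to\Theta$. It is a categorical equivalence by two-out-of-three, hence a trivial fibration by Proposition 6.1.

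There is therefore a map $L\to K_1$ under $K$ and over $L_1$. By conditions 1 and 3, the map $K\to X$ extends to $K_1\to X$ over $Y$. The composite $L\to K_1\to X$ solves the lifting problem. ∎

**Proof of the positive part of Theorem A.** By Lemma 3.3, Theorem B applies with $D=A\sqcup B$. This subcomplex contains every vertex, and $X_D\to D$ is the identity. ∎

**Proof of the positive parts of Corollary C.** Take $D=\emptyset$ and form $\overline Y$.

(1) Every isomorphism of $\mathrm{ho}Y$ is represented by a map $\Theta\to\overline Y$, which lands in $Y$. So a Joyal fibration over $Y$ induces an isofibration on homotopy categories.

Conversely, let $p$ be an inner fibration with $\mathrm{ho}(p)$ an isofibration. Factor $X\to\overline Y$ as $X\to X'\to\overline Y$ by the small object argument for inner horns of dimension at least 4. Then $X'$ has the same 2-skeleton as $X$. Inner horn lifting problems of dimension at most 3 for $X'\to\overline Y$ are therefore lifting problems for $p$.

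Thus $X'\to\overline Y$ is an inner fibration of quasi-categories that is an isofibration on homotopy categories. By Joyal's theorem it lifts $\{0\}\to\Theta$. Since $\Theta$ is 2-dimensional, so does $p$, and Theorem B applies.

(2) Necessity is standard. For sufficiency, factor $K\to Y$ as an inner anodyne map followed by an inner fibration. The latter is a trivial fibration by Theorem 5.4, and the retract argument applies. ∎

## 7. The bound 4 is sharp

We need a test for equivalences of cylinders. It is a two-sided analogue of the test for covariant equivalences recalled in [S1, §2.1].

**Lemma 7.1.** *For a map $K\to L$ in $\mathbf{Cyl}(A,B)$, the following are equivalent.*

*(a) It is a categorical equivalence.*

*(b) $\Phi(U,K,V)\to\Phi(U,L,V)$ is a weak equivalence for every left fibration $U\to A$ and every right fibration $V\to B$.*

*(c) For each pair of vertices $a\in A$ and $b\in B$, this holds for some such $U,V$ admitting a left anodyne map $\{a\}\to U$ over $A$ and a right anodyne map $\{b\}\to V$ over $B$.*

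*Proof.* Apply Lemma 3.2(a) to $L\to A\star B$, and then to the map from $K$ to the resulting cylinder. By Lemma 4.1(a), this reduces us to the case where $K\to L$ and $L\to A\star B$ are inner fibrations.

If (a) holds, then $K\to L$ is a trivial fibration by Lemma 5.2. So is each $W_K(U,V)_{m,\bullet}\to W_L(U,V)_{m,\bullet}$, which gives (b). Clearly (b) implies (c). If (c) holds, the Kan fibrations $\mathrm{Hom}_K(a,b)\to\mathrm{Hom}_L(a,b)$ are weak equivalences by Lemma 4.1(b). Then every $F_e$ is contractible, and Lemma 5.1 gives (a). ∎

For a vertex $a\in A$ and a map $E\to B$, define the cone cylinder
$$\mathrm{Cn}(E)=(A\sqcup B)\cup_{\Delta^0\sqcup E}(\Delta^0\star E).$$
It satisfies $\mathrm{cr}(\mathrm{Cn}E)=\Delta^0\boxtimes E$ and $\Phi(\mathrm{Cn}E)=E$. Lemma 7.1(c), with $V=\{0\}$ and $V=\Delta^1$, gives the following.

**(∗)** *If a map $E\to E'$ over $\Delta^1$ is a weak equivalence, and is also one on the fibres over $0$, then $\mathrm{Cn}E\to\mathrm{Cn}E'$ is a categorical equivalence in $\mathbf{Cyl}(\Delta^0,\Delta^1)$.*

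Write $N$ for the nerve. Let $\mu=\{\pm1\}$, and let $\Gamma=\mathbb Z[\tfrac12]\rtimes\mu$ be the group of maps $t\mapsto\pm t+c$ of $\mathbb Z[\tfrac12]$.

**Lemma 7.2.** *The quotient $N\Gamma/N\mu$ is weakly contractible.*

*Proof.* The homology of the group $\mathbb Z[\frac12]$ is $\mathbb Z$ in degree 0, is $\mathbb Z[\frac12]$ with the sign action in degree 1, and vanishes in higher degrees. All homology groups of $\mu$ with coefficients in this sign module vanish. By the Lyndon–Hochschild–Serre spectral sequence, $\Gamma\to\mu$ is a homology isomorphism, and hence so is its section $\mu\to\Gamma$. The quotient is therefore acyclic.

The commutator of $-1\in\mu$ with translation by $c$ is translation by $\pm2c$. So $\mu$ normally generates $\Gamma$, and the quotient is simply connected. ∎

**The example.** For $\Pi=\mu$ or $\Pi=\Gamma$, let $E_\Pi\to\Delta^1$ be the nerve of the category with objects $0,1$ and
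$$\mathrm{End}(0)=\{1\},\quad \mathrm{End}(1)=\Pi,\quad \mathrm{Hom}(0,1)=\Pi/\mu,\quad \mathrm{Hom}(1,0)=\emptyset .$$
It is the mapping cone of the map to $N\Pi$ from the nerve of the action groupoid of $\Pi$ on $\Pi/\mu$. So it is weakly equivalent to $N\Pi/N\mu$, and is weakly contractible in both cases.

The projection $\Gamma\to\mu$ induces a map $\pi:E_\Gamma\to E_\mu$. This is a left fibration. Arrows clearly lift, and the only nontrivial case of unique factorisation says that for $u,w\in\Gamma/\mu=\mathbb Z[\frac12]$ and a given sign, exactly one map $t\mapsto\pm t+c$ with that sign sends $u$ to $w$.

Let $J^m$ be the nerve of the contractible groupoid on $\{0,\dots,m\}$, and let $S\mapsto JS$ be the colimit-preserving extension of $\Delta^m\mapsto J^m$. This functor preserves monomorphisms and sends anodyne maps to trivial cofibrations [JT, §1]. For $E\to\Delta^1$, define $TE\in\mathbf{Cyl}(\Delta^0,\Delta^1)$ by
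$$\mathrm{cr}(TE)_{m,n}=\mathbf{sSet}(J^m\times\Delta^n,E).$$
In particular $T\Delta^1=\Delta^2$. Put
$$p=T\pi:\ X=TE_\Gamma\longrightarrow Y=TE_\mu .$$
By adjunction, lifting the horns (1) against a map $T\varphi$ is the same as lifting the following pushout-products against $\varphi$:
$$
\begin{aligned}
&(J\Lambda^m_k\subset J^m)\mathbin{\hat\times}(\partial\Delta^n\subset\Delta^n), &&0<k\le m,\\
&(J\partial\Delta^m\subset J^m)\mathbin{\hat\times}(\Lambda^n_k\subset\Delta^n), &&0\le k<n .
\end{aligned}
$$
Maps of the first kind are trivial cofibrations. Maps of the second kind are left anodyne, and are inner anodyne when $k>0$.

*The map $p$ is an inner fibration.* Indeed, $\pi$ is a left fibration between quasi-categories, and hence also a Joyal fibration.

*The simplicial set $Y$ has fillers for all inner horns of dimension at most 3.* It suffices to lift these horns against $Y\to\Delta^2$. Since $E_\mu\to\Delta^1$ is a Joyal fibration, only maps of the second kind with $k=0$ and $m+n\le2$ need checking. In $E_\mu$ the object $0$ is initial and every endomorphism is invertible.

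- For $(m,n)=(0,1)$, we must lift an arrow of $\Delta^1$, which is possible.
- For $(m,n)=(0,2)$, we are given $u:x\to y$ and $w:x\to z$ with $y\le z$, and need $v$ with $vu=w$. If $x=y$, take $wu^{-1}$. Otherwise take $\mathrm{id}_1$.
- For $(m,n)=(1,1)$, we are given an automorphism $s$ of $x$ and arrows $u,u':x\to y$, and need an automorphism $v$ with $vu=u's$. If $x=y$, take $u'su^{-1}$. Otherwise take $\mathrm{id}_1$.

*The map $p$ is not a Joyal fibration.* Factor $\pi$ as a monomorphism $i$ followed by a trivial fibration. Both $E_\Gamma$ and $E_\mu$ are weakly contractible with a one-point fibre over $0$. So $\mathrm{Cn}(i)$ is a trivial cofibration by (∗).

Maps of cylinders $\mathrm{Cn}E\to TE'$ are the same as maps $E\to E'$ over $\Delta^1$. If $p$ were a Joyal fibration, $\pi$ would therefore lift $i$, and would be a retract of a trivial fibration. But $\pi$ is not a faithful functor.

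This completes the proof of Theorem A. Every map $\Theta\to Y$ is constant and $\mathrm{ho}Y$ has no non-identity isomorphisms, so the example also shows that the bound is sharp in Theorem B and Corollary C(1).

For Corollary C(2), take an unsolvable lifting problem of a trivial cofibration of cylinders $K\to L$ against $p$. Factor $L\to Y$ as an inner anodyne map $L\to L_1$ followed by an inner fibration. Then $L_1$ has fillers for inner horns of dimension at most 3. The trivial cofibration $K\to L_1$ is bijective on vertices, but it is not inner anodyne, since it does not lift against $p$. ∎

## 8. Arbitrary codomains: proofs of Theorem D and Corollary E

We use the following result.

**Theorem (Jardine [Ja]).** *Bisimplicial sets have a model structure whose cofibrations are the monomorphisms and whose weak equivalences are the diagonal weak equivalences. Its fibrations are the maps with the right lifting property for the inclusions into $\Delta^m\boxtimes\Delta^n$ of*
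$$(\Lambda^m_k\boxtimes\Delta^n)\cup(\Delta^m\boxtimes\partial\Delta^n)\quad\text{and}\quad(\partial\Delta^m\boxtimes\Delta^n)\cup(\Delta^m\boxtimes\Lambda^n_k),$$
*where all horns, inner and outer, are allowed.*

**1⇒2.** By (F3), the maps $U\to A$ and $V\to B$ in Lemma 7.1(c) are Kan fibrations, and their total spaces are weakly contractible. So $\Phi(U,K,V)$ is the homotopy fibre of $\Phi K\to A\times B$ at $(a,b)$. Hence a map of cylinders is a categorical equivalence exactly when $\Phi$ sends it to a weak equivalence.

The model structure on $\mathbf{Cyl}(A,B)$ is therefore the slice of Jardine's over $A\boxtimes B$. His horns correspond to the inner horns (1), together with the crossing horns $\Lambda^r_0$ whose first edge is in $A$ and the crossing horns $\Lambda^r_r$ whose last edge is in $B$. Lifting problems inside $A$ or $B$ are always solvable. This gives condition 2.

**2⇒3.** The conditions in 2 are lifting conditions for finite horns, and they pass to increasing unions.

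**3⇒1.** Suppose that condition 1 fails. Passing to opposites if necessary, assume that $\mathrm{ho}B$ is not a groupoid. A category in which every morphism has a left inverse is a groupoid. So some edge $\beta:b_0\to b_1$ of $B$ has no left inverse in $\mathrm{ho}B$.

Let $S$ be the simplicial set $s_1\leftarrow s_0\to s_2$, and let $S_i\cong\Delta^1$ be its edge ending at $s_i$. Map $S$ to $B$ by sending both edges to $\beta$. Choose a vertex of $A$ and put $Y=\mathrm{Cn}(S)$.

For a cylinder $K$ over $Y$, we have a map $\Phi K\to S$. Let $\Phi_0K$, $\Phi_1K$ and $\Phi_2K$ be the preimages of $s_0$, $S_1$ and $S_2$. Thus
$$\Phi K=\Phi_1K\cup_{\Phi_0K}\Phi_2K .$$

*Claim: $\Phi_1$ sends trivial cofibrations over $Y$ to monomorphisms that are integral homology equivalences.*

Let $K\to L$ be such a trivial cofibration. By Lemma 7.1, $\Phi K\to\Phi L$ is a weak equivalence. Let $V\to B$ be the discrete right fibration with fibres $\mathrm{ho}B(-,b_0)$. Since $\beta$ has no left inverse, $(s_0,\mathrm{id}_{b_0})$ is an isolated vertex of $S\times_BV$. So $\Phi_0K$ is naturally a coproduct summand of $\Phi K\times_BV$. By Lemma 7.1 again, $\Phi_0K\to\Phi_0L$ is a weak equivalence. The claim now follows from the Mayer–Vietoris sequence.

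The category $\mathbf{Cyl}(A,B)/Y$ is a presheaf category, and $\Phi_1$ preserves colimits. So $\Phi_1$ has a right adjoint $R$. It sends representables to subcomplexes of products $\Delta^m\times\Delta^n$, which are finite. Hence $R$ preserves increasing unions.

If $G$ is a nilpotent group, every map $P\to NG$ extends along every monic homology equivalence $P\to P'$; compare [Bo]. Indeed, argue by induction along a central series. For a central subgroup $Z$, the only obstruction to lifting an extension from $N(G/Z)$ to $NG$ lies in $H^2(P',P;Z)=0$. By the claim and adjunction, **$R(NG)\to Y$ is a fibration for every nilpotent group $G$.**

Apply this to the finite 2-groups
$$G_n=(2^{-n}\mathbb Z/\mathbb Z)\rtimes\mu,\qquad\text{with union}\qquad G_\infty=(\mathbb Z[\tfrac12]/\mathbb Z)\rtimes\mu .$$
Then $R(NG_\infty)\to Y$ is an increasing union of fibrations. We show that it is not a fibration.

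The quotient map $\Gamma\to G_\infty$ and the composite $\Gamma\to\mu\to G_\infty$ are distinct homomorphisms that agree on $\mu$. Put
$$P=(N\Gamma\times\partial\Delta^1)\cup(N\mu\times\Delta^1)\ \subset\ P'=N\Gamma\times\Delta^1 .$$
The two homomorphisms and the constant homotopy on $N\mu$ define a map $h:P\to NG_\infty$. It does not extend to $P'$, since an extension would be a pointed homotopy between maps that differ on $\pi_1$. On the other hand, $P'/P$ is the suspension of $N\Gamma/N\mu$, so it is weakly contractible by Lemma 7.2.

Let $E\to S$ be obtained from $P\times S$ by attaching a cone on $P\times\{s_2\}$, placed over $s_2$. Let $E'\to S$ be obtained from $E$ by attaching $P'$ along $P\times\{s_1\}$, placed over $s_1$. Both $E$ and $E'\simeq P'/P$ are weakly contractible, and they have the same fibre over $s_0$.

The map $S\to B$ factors through $\beta:\Delta^1\to B$. By (∗), $\mathrm{Cn}E\to\mathrm{Cn}E'$ is a trivial cofibration when formed in $\mathbf{Cyl}(\Delta^0,\Delta^1)$. The corresponding map in $\mathbf{Cyl}(A,B)$ is a pushout of this one, so it is a trivial cofibration over $Y$. The functor $\Phi_1$ sends it to
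$$P\times S_1\ \subset\ (P\times S_1)\cup_{P\times\{s_1\}}P' .$$
The composite $P\times S_1\to P\xrightarrow{h}NG_\infty$ does not extend along this inclusion. By adjunction, $R(NG_\infty)\to Y$ is not a fibration. So condition 3 fails, and Theorem D is proved. ∎

**Proof of Corollary E.** Take $A=\Delta^0$ and $B=\Delta^1$ in the preceding construction. Then $Y=\Delta^2\cup_{\Lambda^2_1}\Delta^2$, and $X=R(NG_\infty)\to Y$ is not a Joyal fibration. Any map from a finite simplicial set to $X$ factors through some $R(NG_n)$, and $R(NG_n)\to Y$ is a Joyal fibration. So $X\to Y$ lifts every trivial cofibration with finite domain. ∎
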